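\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sym}{\mathfrak{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Monomial positivity for Segre powers]{Monomial positivity for Segre powers of the Boolean lattice}
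\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Sundaram described the homology of the Segre powers of the Boolean lattice by a homomorphism $\Phi_t$ of symmetric functions, and found that it does not preserve Schur positivity. A conjecture of Sokal predicts that the dual map $e_k\mapsto e_k(X)e_k(Y)$ nevertheless sends Schur functions to monomial positive functions. This was known for shapes with no $3\times2$ block. We prove two results valid for all shapes. First, for any number of factors, the conjecture holds when the monomials in all alphabets but one are grouped by the number of variables they involve, and it then holds even for monomial symmetric functions in place of Schur functions. Second, the individual coefficient of $m_\alpha(X)m_\beta(Y)$ is nonnegative whenever $\beta$ is a hook or has at most three parts. The main step is to show that the homomorphism $e_k\mapsto e_k/k!$ preserves monomial positivity. We deduce an $e$-positivity theorem for the rank-selected homology, and we show that the analogue of Sokal's conjecture for Schur's composition theorem is false.
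\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $B_n^{(t)}$ be the poset of $t$-tuples of subsets of $[n]=\{1,\ldots,n\}$, all of one size, ordered by componentwise inclusion. This is the $t$-fold Segre power of the Boolean lattice, in the sense of Bj\"orner and Welker \cite{BW}.

Li and Sundaram \cite{LS} showed that the action of $\sym_n^{\times t}$ on the homology of $B_n^{(t)}$, and of all its rank-selected subposets, is governed by the algebra homomorphism
\[
\Phi_t:\ h_k\longmapsto h_k(X^1)\cdots h_k(X^t).
\]
The homology modules correspond to the images of the ribbon Schur functions. For a general shape $\Phi_t(s_\lambda)$ corresponds only to a virtual module \cite[Remark 4.17]{LS}, and the authors asked what else can be said about this map \cite[Section 7]{LS}.

There is a conjectural answer. It is stated for the dual homomorphism
\[
\Psi_t:\ e_k\longmapsto e_k(X^1)\cdots e_k(X^t).
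\]

\begin{conj}[{Sokal; see \cite[Conjecture 1.1]{AKOS}}]\label{conj:Sokal}
Every minor of $\big(e_{j-i}(X)e_{j-i}(Y)\big)_{i,j\ge0}$ has nonnegative coefficients. Equivalently, $\Psi_2(s_{\lambda/\mu})$ is monomial positive for every skew shape $\lambda/\mu$.
\end{conj}

When the variables are given nonnegative real values, this becomes Mal\'o's theorem \cite{Malo}: the coefficientwise product of two polynomials with only negative real zeros again has only real zeros. The conjecture belongs to a programme of Naqvi and Sokal \cite{Sokal}, which seeks coefficientwise versions of the classical theorems on zeros of polynomials. The closest earlier work is that of Angarone, Kim, Oh and Soskin \cite{AKOS}. They proved that $\Phi_t(s_{\lambda/\mu})$ is Schur positive if $\lambda/\mu$ contains no block with three rows and two columns, which extends the ribbon and two-row cases of \cite{LS}. They also observed that Schur positivity fails for the $3\times 2$ block itself, and that their lattice path argument cannot prove the conjecture in general.

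In this paper we place no restriction on the shape. For a symmetric function $f$ of degree $n$ and compositions $\alpha^1,\ldots,\alpha^t$ of $n$, write $c_f(\alpha^1,\ldots,\alpha^t)$ for the coefficient of the monomial $(X^1)^{\alpha^1}\cdots(X^t)^{\alpha^t}$ in $\Psi_t(f)$. Our main results are the following.

\begin{enumerate}
\item Theorem~\ref{thm:Laguerre} shows that for every $a>0$ the homomorphism
\[
e_k\longmapsto \frac{e_k}{a(a+1)\cdots(a+k-1)}
\]
preserves monomial positivity. This is a coefficientwise version of Laguerre's theorem that these multipliers preserve real-rootedness. Theorem~\ref{thm:falling} is a companion result for falling factorials.

\item Theorem~\ref{thm:length} shows that for all $t\ge2$, all $\lambda$ and $\alpha$, and all $j_2,\ldots,j_t$,
\[
\sum_{\ell(\beta^2)=j_2,\ \ldots,\ \ell(\beta^t)=j_t} c_{m_\lambda}(\alpha,\beta^2,\ldots,\beta^t)\ \ge\ 0 .
\]
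The same then holds for every skew Schur function in place of $m_\lambda$. In particular, Conjecture~\ref{conj:Sokal} holds coefficientwise in $X$, for minors of every order, when $Y=(1,\ldots,1)$.

\item Theorem~\ref{thm:exact} proves the inequality $c_{s_{\lambda/\mu}}(\alpha,\beta)\ge0$ of Conjecture~\ref{conj:Sokal} for every skew shape and every $\alpha$, whenever $\beta$ is a hook or has at most three parts. In particular the conjecture is true if one of the two alphabets has at most three variables.

\item Theorem~\ref{thm:negative} shows that Conjecture~\ref{conj:Sokal} becomes false if $e_k(X)e_k(Y)$ is replaced by $k!\,e_k(X)e_k(Y)$, although the corresponding statement about zeros is a theorem of Schur.
\end{enumerate}

We do not prove Conjecture~\ref{conj:Sokal} in full. What remains open is described in Section~\ref{sec:end}.

The method is to leave the ring of symmetric functions. After the preliminaries of Section~\ref{sec:prelim}, we extend the relevant homomorphisms in Section~\ref{sec:lift} to linear maps on all polynomials, using commuting divided difference operators. In Section~\ref{sec:multipliers} we find that these maps satisfy recurrences without subtraction, provided that a largest exponent is lowered at each step. Section~\ref{sec:Segre} applies this to $\Psi_t$. Section~\ref{sec:homology} gives the consequence for the homology of $B_n^{(t)}$, and also records short proofs of the three conjectures of \cite{LS} on the diagonal action. The negative results are in Section~\ref{sec:negative}.

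\section{The homomorphisms $\Phi_t$ and $\Psi_t$}\label{sec:prelim}

Our notation for symmetric functions is that of \cite{Macd} and \cite[Chapter 7]{EC2}. Let $\Lambda=\bigoplus_n\Lambda^n$ be the algebra of symmetric functions over $\bR$, and let $\omega$ be the involution exchanging $h_k$ and $e_k$. Thus $\Psi_t=\omega^{\otimes t}\,\Phi_t\,\omega$. A polynomial or symmetric function is \emph{monomial positive} if all its coefficients are nonnegative. The parts of a composition $\beta$ are positive, and $\ell(\beta)$ is their number. We write $\bN=\{0,1,2,\ldots\}$ and
\[
(d)_k=d(d-1)\cdots(d-k+1),\qquad a^{\overline k}=a(a+1)\cdots(a+k-1).
\]

\begin{dfn}\label{def:Gamma}
For a sequence $(\gamma_k)_{k\ge0}$ with $\gamma_0=1$, let $\Gamma[\gamma_k]$ be the algebra endomorphism of $\Lambda$ which sends $e_k$ to $\gamma_ke_k$ for every $k$. We allow the $\gamma_k$ to be polynomials in auxiliary variables.
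\end{dfn}

Clearly $\Gamma[\gamma_k]\,\Gamma[\delta_k]=\Gamma[\gamma_k\delta_k]$. Each of these maps preserves the ideal generated by $\{e_k:k>N\}$, and hence also acts on symmetric polynomials in $N$ variables. In degree $n$ nothing is lost by working with $N\ge n$ variables.

\begin{dfn}\label{def:G}
Let $n\ge1$. For a composition $\beta$ of $n$, let $M_{\nu\beta}$ be the coefficient of $y^\beta$ in $e_\nu(Y)$. Define linear operators on $\Lambda^n$ by
\[
G_\beta(e_\nu)=M_{\nu\beta}\,e_\nu\quad(\nu\vdash n),\qquad\qquad G^{[j]}=\sum_{\ell(\beta)=j}G_\beta ,
\]
where the sum is over the compositions of $n$ with $j$ parts.
\end{dfn}

\begin{lem}\label{lem:dictionary}
Let $f\in\Lambda^n$, $n\ge1$.
\begin{enumerate}
\item $c_f(\alpha,\beta^2,\ldots,\beta^t)$ is the coefficient of $x^\alpha$ in $G_{\beta^t}\cdots G_{\beta^2}(f)$.
\item $c_f(\alpha^1,\ldots,\alpha^t)$ is the multiplicity of the sign character of the Young subgroup $\sym_{\alpha^1}\times\cdots\times\sym_{\alpha^t}$ in the virtual $\sym_n^{\times t}$-module with product Frobenius characteristic $\Phi_t(\omega f)$.
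\item For $d\in\bN$ we have $\Gamma\big[\binom dk\big](f)=\sum_{j}\binom dj\,G^{[j]}(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) is clear for $f=e_\nu$, and follows in general by linearity. By Frobenius reciprocity, the multiplicity in Item (2) is
\[
\big\langle\Phi_t(\omega f),\ \textstyle\prod_i e_{\alpha^i}(X^i)\big\rangle
=\big\langle\Psi_t(f),\ \textstyle\prod_i h_{\alpha^i}(X^i)\big\rangle,
\]
and the bases $h$ and $m$ are dual. For Item (3), evaluate $e_\nu(y_1,\ldots,y_d)$ at $y_1=\cdots=y_d=1$ and sort the monomials by the set of variables they involve. This gives $\prod_i\binom{d}{\nu_i}=\sum_\beta\binom{d}{\ell(\beta)}M_{\nu\beta}$.
\end{proof}

Conjecture~\ref{conj:Sokal} therefore says that every $G_\beta$ maps Schur positive functions to monomial positive ones. It also says that in the virtual module with characteristic $\Phi_2(s_\lambda)$, the sign character of every Young subgroup has nonnegative multiplicity.

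\section{An extension to nonsymmetric polynomials}\label{sec:lift}

Fix $N\ge1$ and let $R=\bR[x_1,\ldots,x_N]$. We regard $x_i$ also as the operator of multiplication by $x_i$. For $i\ne j$, let $s_{ij}$ exchange $x_i$ and $x_j$, and define operators on $R$ by
\[
\partial_{ij}=\frac{1}{x_i-x_j}(1-s_{ij}),\qquad
\theta_i=\sum_{j\ne i}\partial_{ij},\qquad
K_i=-\sum_{j\ne i}x_j\partial_{ij}.
\]
These operators commute with multiplication by symmetric polynomials. Moreover $K_i(1)=0$, and $wK_i=K_{w(i)}w$ for $w\in\sym_N$.

We need one result from the literature. Dunkl \cite{Dunkl} proved that for every $\kappa$ the operators $\partial/\partial x_i+\kappa\theta_i$, $1\le i\le N$, commute. Taking the coefficient of $\kappa^2$ in the commutator gives
\begin{equation}\label{eqn:Dunkl}
\theta_i\theta_j=\theta_j\theta_i .
\end{equation}

\begin{lem}\label{lem:relations}
For $i\ne j$ the following identities of operators hold.
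\begin{enumerate}
\item $K_ix_j=x_j(K_i+s_{ij})$ and $K_ix_i=x_iK_i-\sum_{l\ne i}x_ls_{il}$.
\item $[K_i,K_j]=(K_j-K_i)s_{ij}$. Equivalently, $K_i+s_{ij}$ commutes with $K_j$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $\partial_{ij}$ commutes with $x_l$ for $l\ne i,j$, while
\[
\partial_{ij}x_i=x_i\partial_{ij}+s_{ij}=x_j\partial_{ij}+1,\qquad
\partial_{ij}x_j=x_j\partial_{ij}-s_{ij}.
\]
This gives Item (1). It also gives $\theta_ix_i=N-1-K_i$ and $x_i\theta_j=\theta_jx_i+s_{ij}$. Hence
\[
(\theta_ix_i)(\theta_jx_j)=\theta_i\theta_jx_ix_j+(\theta_ix_i)s_{ij}.
\]
By \eqref{eqn:Dunkl} the first term on the right is symmetric in $i$ and $j$. So
\[
[K_i,K_j]=[\theta_ix_i,\theta_jx_j]=(\theta_ix_i-\theta_jx_j)s_{ij}=(K_j-K_i)s_{ij}.
\]
The last assertion follows because $[s_{ij},K_j]=(K_i-K_j)s_{ij}$.
\end{proof}

\begin{prop}\label{prop:lift}
For each $d\in\bR$ there is a degree-preserving linear map $L_d:R\to R$ with the following properties.
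\begin{enumerate}
\item For all $f\in R$ and all $i$,
\[
L_d(x_if)=x_i\,(d-K_i)L_d(f)=x_i\,L_d\big((d-K_i)f\big).
\]
\item $L_d(x_I)=(d)_{|I|}\,x_I$ for every squarefree monomial $x_I=\prod_{i\in I}x_i$.
\item On symmetric polynomials, $L_d$ coincides with $\Gamma[(d)_k]$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\xi_i=x_i(d-K_i)$. By Lemma~\ref{lem:relations}, for $i\ne j$ we have $\xi_i\xi_j=x_ix_j(d-K_i-s_{ij})(d-K_j)$, and therefore
\[
[\xi_i,\xi_j]=x_ix_j\big([K_i,K_j]+s_{ij}(K_j-K_i)\big)=0 .
\]
We may thus define $L_d(f)$ to be the result of applying the operator $f(\xi_1,\ldots,\xi_N)$ to $1$. Then $L_dx_i=\xi_iL_d$, which is the first equality in Item (1). Also $L_d$ commutes with $\sym_N$, since $w\xi_i=\xi_{w(i)}w$.

For the second equality we show that $C_i=K_iL_d-L_dK_i$ is zero. Lemma~\ref{lem:relations} gives
\[
K_i\xi_j=\xi_j(K_i+s_{ij})\quad(j\ne i),\qquad
K_i\xi_i=\xi_iK_i-\sum_{l\ne i}\xi_ls_{il}.
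\]
These are the relations of Lemma~\ref{lem:relations}(1) with $\xi$ in place of $x$. Since $L_d$ commutes with the transpositions, it follows that $C_ix_j=\xi_jC_i$ for all $j$, including $j=i$. As $C_i(1)=0$, the operator $C_i$ annihilates every monomial.

If $i\notin I$, then $-x_j\partial_{ij}(x_I)$ equals $x_I$ for $j\in I$, and $0$ for $j\notin I$. Hence $K_i(x_I)=|I|\,x_I$, and Item (2) follows by induction on $|I|$.

In particular $L_d(e_k)=(d)_ke_k$. The $\xi_i$ commute with multiplication by $e_k$, so for every $f\in R$,
\[
L_d(fe_k)=f(\xi_1,\ldots,\xi_N)\big((d)_ke_k\big)=(d)_k\,e_k\,L_d(f).
\]
This proves Item (3).
\end{proof}

\begin{rem}\label{rem:credit}
The algebra of this section is borrowed from the theory of Jack polynomials, in the limit where they become products of elementary symmetric functions. The $\xi_i$ are close relatives of the creation operators of Lapointe and Vinet \cite{LV}, where the relation in Lemma~\ref{lem:relations}(2) also appears. The link between such operators and generalised factorials is found in the work of Baker and Forrester \cite{BF}. The idea of proving positivity for symmetric polynomials by a nonsymmetric recurrence is that of Knop and Sahi \cite{KS}. They applied it to the eigenfunctions themselves, whereas we apply it to the images of monomials under a diagonal operator.
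\end{rem}

\section{Multipliers that preserve monomial positivity}\label{sec:multipliers}

In the basis of monomials, the off-diagonal entries of $K_i$ have both signs. However, Proposition~\ref{prop:lift}(1) holds for every $i$, so we are free to choose $i$ separately for each monomial. The next lemma shows how to choose it.

Let $\eps_1,\ldots,\eps_N$ be the unit vectors of $\bN^N$. For $\eta\in\bN^N$, let $\ell(\eta)$ be the number of nonzero entries, let $m(\eta)$ be the number of entries equal to the largest entry, and put $\|\eta\|^2=\sum_j\eta_j^2$. Define
\[
S_i(\eta)=\{\eta-s\eps_i+s\eps_j:\ j\ne i,\ s\in\bN,\ 0<s<\eta_i-\eta_j\}.
\]
Every $\zeta\in S_i(\eta)$ satisfies $\zeta_i\ge1$ and $\|\zeta-\eps_i\|^2<\|\zeta\|^2<\|\eta\|^2$.

\begin{lem}\label{lem:max}
Let $\eta\ne0$, and let $\eta_i$ be a largest entry of $\eta$. Then
\[
K_i(x^{\eta-\eps_i})=(m(\eta)-1)\,x^{\eta-\eps_i}-\sum_{\zeta\in S_i(\eta)}x^{\zeta-\eps_i}.
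\]
\end{lem}

\begin{proof}
Fix $j\ne i$, and put $p=\eta_i-1$ and $q=\eta_j$, so that $q\le p+1$. If $q\le p$, then
\[
x_j\partial_{ij}(x_i^px_j^q)=\sum_{s=1}^{p-q}x_i^{p-s}x_j^{q+s}.
\]
If $q=p+1$, which happens for exactly $m(\eta)-1$ values of $j$, then $x_j\partial_{ij}(x_i^px_j^q)=-x_i^px_j^q$. Summing over $j$ gives the formula.
\end{proof}

\begin{thm}\label{thm:Laguerre}
For every real $a>0$, the homomorphism $\Gamma[1/a^{\overline k}]$ preserves monomial positivity. In particular this is true of $\Gamma[1/k!]$.
\end{thm}

\begin{proof}
Let $T$ be the linear map on $R$ which equals $(-1)^nL_{-a}$ in degree $n$. By Proposition~\ref{prop:lift}, it restricts to $\Gamma[a^{\overline k}]$ on symmetric polynomials, and
\begin{equation}\label{eqn:T}
T(x_if)=x_i(a+K_i)T(f).
\end{equation}

We construct, by induction on $\|\eta\|^2$, monomial positive polynomials $u_\eta$ with $T(u_\eta)=x^\eta$. Take $u_0=1$. For $\eta\ne0$, choose $i$ such that $\eta_i$ is a largest entry. By \eqref{eqn:T} and Lemma~\ref{lem:max},
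\[
T(x_iu_{\eta-\eps_i})=x_i(a+K_i)(x^{\eta-\eps_i})=(a+m(\eta)-1)\,x^\eta-\sum_{\zeta\in S_i(\eta)}x^\zeta .
\]
So we may take
\begin{equation}\label{eqn:rec-Laguerre}
u_\eta=\frac{1}{a+m(\eta)-1}\Big(x_i\,u_{\eta-\eps_i}+\sum_{\zeta\in S_i(\eta)}u_\zeta\Big),
\end{equation}
which is monomial positive.

Thus $T$ is surjective. It preserves degree, so it is bijective, and $T^{-1}(x^\eta)=u_\eta$. Hence $T^{-1}$ preserves monomial positivity. On symmetric polynomials $T^{-1}=\Gamma[1/a^{\overline k}]$. Since $N$ was arbitrary, the theorem follows.
\end{proof}

For falling factorials we obtain a positive expansion in the parameter as well.

\begin{thm}\label{thm:falling}
For every partition $\lambda$ there are symmetric functions $P_{\lambda,j}$, $j\ge0$, with nonnegative integer coefficients and almost all zero, such that
\[
\Gamma[(d)_k](m_\lambda)=\sum_{j}(d)_j\,P_{\lambda,j}\qquad\text{for all }d\in\bR .
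\]
In particular, $\Gamma[(d)_k]$ preserves monomial positivity for every $d\in\bN$.
\end{thm}

\begin{proof}
Let $\mathcal C_l$ be the set of finite sums $\sum_{j\ge l}(d)_j\,p_j$, where the $p_j\in\bN[x_1,\ldots,x_N]$ do not depend on $d$. We claim that
\begin{equation}\label{eqn:claim}
L_d(x^\eta)\in\mathcal C_{\ell(\eta)}\qquad\text{for all }\eta\in\bN^N .
\end{equation}
We use induction on $\|\eta\|^2$. For squarefree monomials the claim is Proposition~\ref{prop:lift}(2). Otherwise let $\eta_i\ge2$ be a largest entry, and write $m=m(\eta)$ and $l=\ell(\eta)$, so that $m\le l$. Proposition~\ref{prop:lift}(1) and Lemma~\ref{lem:max} give
\begin{equation}\label{eqn:rec-falling}
L_d(x^\eta)=x_i\Big((d-m+1)\,L_d(x^{\eta-\eps_i})+\sum_{\zeta\in S_i(\eta)}L_d(x^{\zeta-\eps_i})\Big).
\end{equation}

We have $\ell(\eta-\eps_i)=l$. Multiplication by $d-m+1$ preserves $\mathcal C_l$, because
\[
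(d-m+1)\,(d)_j=(d)_{j+1}+(j-m+1)\,(d)_j
\]
and $j\ge l\ge m$. So the first term of \eqref{eqn:rec-falling} lies in $\mathcal C_l$.

Now let $\zeta=\eta-s\eps_i+s\eps_j\in S_i(\eta)$. The $j$th entry of $\zeta-\eps_i$ is positive, and its $i$th entry is at least $\eta_j$. Hence $\ell(\zeta-\eps_i)\ge l$, and the remaining terms lie in $\mathcal C_l$ too. This proves \eqref{eqn:claim}.

Take $N\ge|\lambda|$, sum \eqref{eqn:claim} over the distinct rearrangements $\eta$ of $\lambda$, and apply Proposition~\ref{prop:lift}(3). The resulting coefficients $P_{\lambda,j}$ are symmetric, because the functions $d\mapsto(d)_j$ are linearly independent.
\end{proof}

\begin{ex}\label{ex:p3}
Let $N=3$. The recurrence \eqref{eqn:rec-falling} gives $L_d(x_1^2)=d^2x_1^2+d\,x_1(x_2+x_3)$, and then
\begin{align*}
L_d(x_1^3)&=x_1\big(d\,L_d(x_1^2)+L_d(x_1x_2+x_2^2+x_1x_3+x_3^2)\big)\\
&=d^3x_1^3+2d^2x_1^2(x_2+x_3)+d^2x_1(x_2^2+x_3^2)+2d\,x_1x_2x_3 .
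\end{align*}
Therefore $\Gamma[(d)_k](m_{3})=d^3m_3+3d^2m_{21}+6d\,m_{111}$. The expansion $m_3=e_1^3-3e_2e_1+3e_3$ gives the same answer after cancellation. For instance, it gives the last coefficient as $6d^3-9d^2(d-1)+3d(d-1)(d-2)$.
\end{ex}

Because both theorems map the cone of monomial positive functions to itself, they can be iterated.

\begin{cor}\label{cor:hypergeometric}
Let $d_1,\ldots,d_p\in\bN$, $a_1,\ldots,a_r>0$ and $0<q\le1$, and put
\[
\gamma_k=q^{\binom k2}\,\frac{(d_1)_k\cdots(d_p)_k}{a_1^{\overline k}\cdots a_r^{\overline k}} .
\]
Then $\Gamma[\gamma_k]$ preserves monomial positivity. Consequently every minor of the Toeplitz matrix of the sequence $(\gamma_ke_k)_{k\ge0}$ is monomial positive.
\end{cor}

\begin{proof}
For $q=1$, compose the maps of Theorems~\ref{thm:Laguerre} and~\ref{thm:falling}. For $q=e^{-s}$, note that $\big((d)_k/d^k\big)^{\lfloor sd\rfloor}\to q^{\binom k2}$ as $d\to\infty$, and that the powers of $d$ only rescale each homogeneous component. By the dual Jacobi--Trudi identity, each minor is zero or is the image of a skew Schur function.
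\end{proof}

\section{Monomial positivity for Segre powers}\label{sec:Segre}

We now return to the coefficients of $\Psi_t$. Throughout this section $n\ge1$.

\begin{thm}\label{thm:length}
Each operator $G^{[j]}$ preserves monomial positivity. Consequently, if $f\in\Lambda^n$ is monomial positive and $t\ge2$, then for every composition $\alpha$ of $n$ and all $j_2,\ldots,j_t$,
\[
\sum c_f(\alpha,\beta^2,\ldots,\beta^t)\ \ge\ 0,
\]
where each $\beta^i$ ranges over the compositions of $n$ with $j_i$ parts. In particular,
\[
c_f\big(\alpha,(1^n),\ldots,(1^n)\big)\ge0 .
\]
\end{thm}

\begin{proof}
Let $\lambda\vdash n$. By Lemma~\ref{lem:dictionary}(3) and Theorem~\ref{thm:falling}, for every $d\in\bN$,
\[
\sum_j\binom dj\,G^{[j]}(m_\lambda)
=\Gamma[1/k!]\,\Gamma[(d)_k](m_\lambda)
=\sum_j\binom dj\,j!\;\Gamma[1/k!](P_{\lambda,j}).
\]
Hence $G^{[j]}(m_\lambda)=j!\,\Gamma[1/k!](P_{\lambda,j})$, and this is monomial positive by Theorem~\ref{thm:Laguerre}. By Lemma~\ref{lem:dictionary}(1), the sum in the statement is the coefficient of $x^\alpha$ in $G^{[j_t]}\cdots G^{[j_2]}(f)$. The last assertion is the case $j_2=\cdots=j_t=n$.
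\end{proof}

Note that \eqref{eqn:rec-Laguerre} and \eqref{eqn:rec-falling} compute these sums without cancellation.

Theorem~\ref{thm:length} assumes only that $f$ is monomial positive. If $f$ is Schur positive, we can precede the maps of Section~\ref{sec:multipliers} by one step of a different kind, and so isolate individual coefficients. This step is the classical argument behind the nonnegativity of immanants of positive semidefinite matrices \cite{Schur18}.

\begin{lem}\label{lem:Hermitian}
Let $A_1,\ldots,A_p$ be positive semidefinite Hermitian $N\times N$ matrices, and put $A=y_1A_1+\cdots+y_pA_p$. Suppose that for each $k\le N$, all principal $k\times k$ minors of $A$ are equal to one polynomial $\gamma_k(y)$. Then $\Gamma[\gamma_k](s_\lambda)(x_1,\ldots,x_N)$ is monomial positive in $x$ and $y$, for every $\lambda\vdash n$.
\end{lem}

\begin{proof}
Let $D=\diag(x_1,\ldots,x_N)$. The sum of the principal $k\times k$ minors of $DA$ is $\gamma_k(y)e_k(x)$. So the polynomial in question is $s_\lambda$ evaluated at the eigenvalues of $DA$. By Schur--Weyl duality it equals
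\[
\frac1{f^\lambda}\,\tr\big(\Pi_\lambda\,D^{\otimes n}A^{\otimes n}\big),
\]
where $\Pi_\lambda$ is the orthogonal projection of $(\bC^N)^{\otimes n}$ onto its $\sym_n$-isotypic component of type $\lambda$, and $f^\lambda$ is the dimension of the corresponding irreducible.

The coefficient of a monomial in $D^{\otimes n}$ is an orthogonal projection commuting with $\sym_n$. Its product with $\Pi_\lambda$ is therefore an orthogonal projection. The coefficient of a monomial in $A^{\otimes n}$ is a sum of tensor products of the $A_l$, and so is positive semidefinite. The result follows, since a product of two positive semidefinite matrices has nonnegative trace.
\end{proof}

\begin{thm}\label{thm:exact}
Let $f\in\Lambda^n$ be Schur positive, for example a skew Schur function. Let $\beta\vdash n$ be a hook, or have at most three parts. Then $G_\beta(f)$ is monomial positive, that is,
\[
c_f(\alpha,\beta)\ge0\qquad\text{for every }\alpha .
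\]
More generally, for $t\ge3$ and all $j_3,\ldots,j_t$ we have $\sum c_f(\alpha,\beta,\beta^3,\ldots,\beta^t)\ge0$, where each $\beta^i$ ranges over the compositions of $n$ with $j_i$ parts.
\end{thm}

\begin{proof}
The second statement follows from the first on applying $G^{[j_t]}\cdots G^{[j_3]}$ and using Theorem~\ref{thm:length}. For the first we may assume that $f=s_\lambda$.

Suppose that $\beta$ is a hook. Take $N=n$ and $A=y_1I+y_2J$, where $J$ is the all-ones matrix. At $y_1=1$, $y_2=y$, the principal $k\times k$ minors of $A$ equal $1+ky$. By Lemma~\ref{lem:Hermitian}, $\Gamma[1+ky](s_\lambda)$ is monomial positive in $X$ and $y$. By Theorem~\ref{thm:Laguerre}, so is $\Gamma[(1+ky)/k!](s_\lambda)$.

Now $M_{\nu\beta}$ counts the $(0,1)$-matrices with row sums $\nu$ and column sums $\beta$. For $\beta=(b,1^{n-b})$, choosing the first column before the others gives
\[
M_{\nu\beta}=(n-b)!\ [y^b]\prod_{i}\Big(\frac1{\nu_i!}+\frac{y}{(\nu_i-1)!}\Big)
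=(n-b)!\ [y^b]\prod_i\frac{1+\nu_iy}{\nu_i!}.
\]
Hence $G_\beta(s_\lambda)=(n-b)!\,[y^b]\,\Gamma[(1+ky)/k!](s_\lambda)$ is monomial positive.

Suppose next that $\ell(\beta)\le3$. Let $U$ be a unitary $3\times3$ matrix whose entries all have modulus $1/\sqrt3$, such as the Fourier matrix, and let $A=U\diag(y_1,y_2,y_3)U^*$. The diagonal entries of $A$ equal $e_1(y)/3$. Those of its adjugate $U\diag(y_2y_3,y_1y_3,y_1y_2)U^*$ equal $e_2(y)/3$, and $\det A=e_3(y)$. So Lemma~\ref{lem:Hermitian} applies with $N=3$ and $\gamma_k=e_k(y)/\binom3k$ for $k\le3$. Setting $\gamma_k=0$ for $k>3$, we obtain
\[
\Gamma[\gamma_k](s_\lambda)\equiv\sum_{\ell(\mu)\le3}g_\mu(y_1,y_2,y_3)\,m_\mu
\pmod{e_4,e_5,\ldots},
\]
where each $g_\mu$ is monomial positive.

The homomorphism $\Gamma\big[\binom3k\big]$ annihilates $e_4,e_5,\ldots$. Applying it therefore turns this congruence into an identity in infinitely many variables $X$:
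\[
\Psi_2(s_\lambda)(X;y_1,y_2,y_3)=\sum_{\ell(\mu)\le3}g_\mu(y_1,y_2,y_3)\ \Gamma\big[\tbinom3k\big](m_\mu)(X).
\]
The right-hand side is monomial positive by Corollary~\ref{cor:hypergeometric}. The coefficient of $y^\beta$ on the left is $G_\beta(s_\lambda)$.
\end{proof}

\section{Rank-selected homology and the diagonal action}\label{sec:homology}

For $J=\{j_1<\cdots<j_p\}\subseteq[n-1]$, let $r_J$ be the ribbon Schur function determined by
\begin{equation}\label{eqn:ribbon}
\sum_{I\subseteq J}r_I=h_{j_1}h_{j_2-j_1}\cdots h_{n-j_p}.
\end{equation}
By \cite[Theorem 5.3]{LS}, the top homology of the rank-selected subposet $B_n^{(t)}(J)$ has product Frobenius characteristic $\Phi_t(r_J)$. Let $F_J$ denote the fundamental quasisymmetric function of degree $n$ with descent set $J$.

\begin{cor}\label{cor:epos}
Let $\alpha$ be a composition of $n$, and let the Young subgroup $\sym_\alpha$ act on the first coordinate of $B_n^{(t)}$. Let $b_\alpha^{(t)}(J)$ be the multiplicity of its sign character in the top homology of $B_n^{(t)}(J)$. Then
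\[
\sum_{J\subseteq[n-1]}b^{(t)}_\alpha(J)\,F_J=\sum_{\lambda\vdash n}c_{m_\lambda}\big(\alpha,(1^n),\ldots,(1^n)\big)\,e_\lambda ,
\]
and this symmetric function is $e$-positive.
\end{cor}

\begin{proof}
The coefficient of $s_\lambda$ in $r_J$ and the coefficient of $F_J$ in $s_\lambda$ both count the standard Young tableaux of shape $\lambda$ with descent set $J$ \cite[Sections 7.19 and 7.23]{EC2}. Hence, by the Cauchy identity,
\[
\sum_Jr_J(X)F_J(Z)=\sum_{\lambda\vdash n}s_\lambda(X)s_\lambda(Z)=\sum_{\lambda\vdash n}(\omega m_\lambda)(X)\,e_\lambda(Z).
\]
Applying $\Phi_t$ in the variables $X$ and using Lemma~\ref{lem:dictionary}(2) gives the formula. Positivity is Theorem~\ref{thm:length} for $t\ge2$, and for $t=1$ the sum is $e_\alpha$.
\end{proof}

\begin{ex}
For $n=3$, $t=2$ and $\alpha=(2,1)$, the sum is $3F_{\{1\}}+3F_{\{2\}}+12F_{\{1,2\}}=3e_{21}+9e_3$.
\end{ex}

We take the opportunity to confirm Conjectures 4.24--4.26 of \cite{LS}. The argument is elementary and does not use the preceding sections. Its starting point \eqref{eqn:union} is essentially the ribbon expansion of \cite{AKOS}.

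\begin{prop}\label{prop:diagonal}
Let $n\ge2$, and let $H_t=\tilde H_{n-2}(B_n^{(t)})$ with the diagonal action of $\sym_n$.
\begin{enumerate}
\item The coefficient of $e_n$ in the elementary expansion of $\ch H_t$ is $1$.
\item $H_t$ is isomorphic to a submodule of $H_{t+1}$.
\item $H_2$ contains the regular representation, and hence every irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eqn:ribbon}, $\sum_{I\subseteq J}\Phi_t(r_I)=\prod_{i=1}^t\sum_{J_i\subseteq J}r_{J_i}(X^i)$. M\"obius inversion gives
\begin{equation}\label{eqn:union}
\Phi_t(r_J)=\sum_{J_1\cup\cdots\cup J_t=J}r_{J_1}(X^1)\cdots r_{J_t}(X^t).
\end{equation}
Take $J=[n-1]$. Recall that $r_\emptyset$, $r_{[n-1]}$ and $\sum_Ir_I$ are the characteristics of the trivial, sign and regular representations. The terms of $H_{t+1}$ with $J_{t+1}=\emptyset$ give a copy of $H_t$, which proves Item (2). The terms of $H_2$ with $J_1=[n-1]$ give the regular representation tensored with the sign, which proves Item (3).

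The character of $H_t$ is the sum over $J$ of $(-1)^{n-1-|J|}$ times the permutation character on the maximal chains of $B_n^{(t)}(J)$. An $n$-cycle fixes no proper nonempty subset of $[n]$, so only $J=\emptyset$ contributes, and its trace on $H_t$ is $(-1)^{n-1}$. The coefficient in Item (1) is therefore $\langle\ch H_t,\omega p_n\rangle=1$.
\end{proof}

\section{Multipliers that do not preserve monomial positivity}\label{sec:negative}

One might expect Section~\ref{sec:multipliers} to extend to every positive sequence $(\gamma_k)$ for which the map $\sum a_kz^k\mapsto\sum\gamma_ka_kz^k$ preserves real-rootedness. The sequence $\binom{k+p}{p}$ is of this kind, since it acts on a polynomial by multiplying by $z^p/p!$ and differentiating $p$ times. So is $k!\,e_k(Y)$ for nonnegative $Y$, by Schur's composition theorem \cite{Schur14}. We show that no such extension exists.

Recall that a smooth function is \emph{completely monotone} if, for every $r\ge0$, all its partial derivatives of order $r$ become nonnegative on multiplication by $(-1)^r$. We use the following result of Scott and Sokal.

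\begin{thm}[{\cite[Corollary 1.6]{ScottSokal}}]\label{thm:SS}
Let $N\ge3$ and $b>0$. The function $e_2(v_1,\ldots,v_N)^{-b}$ is completely monotone on $(0,\infty)^N$ if and only if $b\ge(N-2)/2$.
\end{thm}

\begin{thm}\label{thm:negative}
The following hold.
\begin{enumerate}
\item $\Gamma[k+1](m_{33})$ is not monomial positive.
\item $\Gamma\big[\binom{k+3}{3}\big](s_{(r^4)})$ is not monomial positive for some $r$.
\item The Toeplitz matrix of the sequence $\big(k!\,e_k(X)e_k(Y)\big)_{k\ge0}$ has a minor which is not monomial positive.
\end{enumerate}
\end{thm}

\begin{proof}
In three variables $m_{33}=e_2^3-3e_1e_2e_3+3e_3^2$. The coefficient of $x_1^2x_2^2x_3^2$ in $\Gamma[\gamma_k](m_{33})$ is thus $6\gamma_2^3-9\gamma_1\gamma_2\gamma_3+3\gamma_3^2$. For $\gamma_k=k+1$ this equals $-6$, which proves Item (1).

For Item (2), write $\Gamma=\Gamma\big[\binom{k+3}3\big]$, work in five variables, and put $w_i=1/x_i$. We have $s_{(r^4)}(x)=e_5(x)^rh_r(w)$ and $e_j(w)=e_{5-j}(x)/e_5(x)$. Hence
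\[
\sum_{r\ge0}\frac{s_{(r^4)}}{e_5^{\,r}}\,z^r=\Big(\sum_{j=0}^5(-z)^j\,\frac{e_{5-j}}{e_5}\Big)^{-1}.
\]
Applying $\Gamma$, which multiplies $e_5$ by $56$, gives
\[
\sum_{r\ge0}\frac{\Gamma(s_{(r^4)})(x)}{(56\,e_5(x))^r}\,z^r=\frac{56}{Q(zw)},
\]
where
\[
Q(w)=\sum_{j=0}^5(-1)^j\binom{8-j}{3}e_j(w)=e_5(1-w_1,\ldots,1-w_5,1,1,1).
\]

Suppose that every $\Gamma(s_{(r^4)})$ is monomial positive. Then the Taylor series of $1/Q(w)$ at the origin has nonnegative coefficients. Since $Q>0$ on $[0,1)^5$, Pringsheim's theorem, applied to $z\mapsto1/Q(zw)$, shows that this series converges on $[0,1)^5$. All partial derivatives of $1/Q$ are therefore nonnegative on $(0,1)^5$. It follows that for each $\delta>0$ the function
\[
\frac{\delta^2}{Q(1-\delta v_1,\ldots,1-\delta v_5)}=\frac1{e_2(v)+3\delta e_3(v)+3\delta^2e_4(v)+\delta^3e_5(v)}
\]
is completely monotone on $(0,1/\delta)^5$. As $\delta\to0$ it converges, with all its derivatives, to $1/e_2(v)$. So $1/e_2(v)$ is completely monotone on $(0,\infty)^5$. This contradicts Theorem~\ref{thm:SS}, because $1<3/2$.

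For Item (3), observe that
\[
\sum_{k\ge0}\binom{k+3}3\frac{z^k}{k!}=e^z\Big(1+3z+\frac32z^2+\frac16z^3\Big)=e^z\prod_{i=1}^3(1+y_iz)
\]
with $y_1,y_2,y_3>0$, since the cubic is the third Laguerre polynomial evaluated at $-z$. Let $Y_d$ consist of $y_1,y_2,y_3$ and $d$ copies of $1/d$. Then $k!\,e_k(Y_d)\to\binom{k+3}3$ as $d\to\infty$. If all the minors in Item (3) were monomial positive, then setting $Y=Y_d$ and passing to the limit would contradict Item (2).
\end{proof}

\section{Further questions}\label{sec:end}

Since $c_f(\alpha,\beta)$ is symmetric in $\alpha$ and $\beta$, Theorem~\ref{thm:exact} reduces Conjecture~\ref{conj:Sokal} to the case in which both partitions have at least four parts and neither is a hook. In that case we have proved only the summed inequalities of Theorem~\ref{thm:length}. That theorem suggests a stronger question: does every $G_\beta$ preserve monomial positivity? An affirmative answer would give the analogue of Conjecture~\ref{conj:Sokal} for all $t$ at once.

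By \cite[Section 6]{LS}, the passage from the Boolean lattice to the subspace lattice corresponds to the specialisation $Y=(1,q,q^2,\ldots)$. It would be interesting to have a version of Theorem~\ref{thm:Laguerre} for the resulting multiplier $q^{\binom k2}/\prod_{i=1}^k(1-q^i)$, $0<q<1$. Corollary~\ref{cor:hypergeometric} covers its numerator and, after rescaling, its limit as $q\to1$.

\end{document}
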